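# Many simple cardinal invariants, with finite conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goldstern and Shelah proved, assuming CH, that a proper forcing can give prescribed values to $\aleph_1$ many slalom covering numbers $\mathfrak c(f,g)$. We give a short proof of their theorem, under the same hypotheses on the functions, using a ccc forcing with finite conditions. The upper bounds hold by density. The chain condition and the lower bounds follow from one finite amalgamation lemma. CH is not needed, and Kellner's theorem on continuum many values follows as a corollary.

## 1. Introduction

Let $0<g<f$ be functions in $\omega^\omega$, and write $\prod f=\prod_k f(k)$. A *$g$-slalom* is a sequence $T$ of sets $T(k)\subseteq\omega$ with $|T(k)|\le g(k)$. It *covers* $x$ if $x(k)\in T(k)$ for all $k$. The cardinal $\mathfrak c(f,g)$ is the least number of $g$-slaloms needed to cover all members of $\prod f$.

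Fix positive integers $n_k^-\le n_k^+$ with $n_k^-n_k^+<n_{k+1}^-$. This is the only part of [GS, Definition 2.1] that we need. It implies that $n_k^-$ is strictly increasing and that $\prod_{j<k}n_j^+\le n_k^-$. As in [GS], a triple $(f,g,h)$ of functions in $\omega^\omega$ is *progressive* if

$$n_k^-\le g(k)<f(k)\le n_k^+\ \text{ and }\ n_k^-\le h(k)\ \text{ for all }k,\qquad \lim_{k\to\infty}\frac{\log (f(k)/g(k))}{\log h(k)}=\infty .$$

**Theorem (ZFC).** *Let $I$ be a nonempty set of size at most $2^{\aleph_0}$. For $\xi\in I$, let $(f_\xi,g_\xi,h_\xi)$ be progressive, and let $\kappa_\xi$ be an uncountable cardinal with $\operatorname{cf}([\kappa_\xi]^{\le\aleph_0},\subseteq)=\kappa_\xi$. Suppose that whenever $\kappa_\xi<\kappa_\zeta$,*

$$\lim_{k\to\infty}\ \min\left(\frac{f_\zeta(k)}{g_\xi(k)},\ \frac{f_\xi(k)}{g_\xi(k)\,h_\zeta(k)}\right)=0. \tag{1}$$

*Then there is a ccc forcing $P$, of size at most $(\sup_\xi\kappa_\xi)^{\aleph_0}$, which forces $\mathfrak c(f_\xi,g_\xi)=\kappa_\xi$ for all $\xi\in I$.*

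### Previous results

The main theorem of Goldstern and Shelah [GS, Theorem 3.1] assumes CH, $I=\omega_1$, $\kappa_\xi^{\aleph_0}=\kappa_\xi$, progressiveness and (1). It obtains the same equalities by a proper forcing that preserves cardinals and cofinalities. Every ccc forcing has these properties, and every infinite $\kappa=\kappa^{\aleph_0}$ satisfies our cardinal hypothesis. So the Theorem contains theirs.

Their proof uses a countable support product of normed tree forcings, a fusion game, and six successive normal forms for conditions. Kellner [K] obtained continuum many different values, for suitably chosen parameters. Klausner and Mejía [KM] replaced the trees by Silver-like conditions. These are the simplest later treatments that I know; further extensions appear in [KS1, KS2, GK, CKM]. All these constructions use countable supports and normed creatures. They use fusion for properness, CH for the $\aleph_2$-chain condition, and refined forms of continuous reading of names for the upper bounds.

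Ccc constructions are known for related cardinals that lie below $\operatorname{non}(\mathcal M)$ [OK, BM]. For $\mathfrak c(f,g)$, the Cohen reals added by finite support iterations were regarded as an obstacle [KS1, Introduction].

### What is new

The proof below needs no norms, fusion, reading of names, or properness argument, and it quotes no iteration or preservation theorem. Its tools are the pigeonhole principle, the $\Delta$-system lemma, and textbook facts about ccc forcing, complete suborders and automorphisms. The result is also stronger: the forcing is ccc, CH is dropped, and the hypothesis on the cardinals is weaker.

The model is different from that of [GS]. Their forcing is also $\omega^\omega$-bounding, a property that is not part of their Theorem 3.1 and that ours lacks.

The idea is as follows. We add Cohen reals and then, in $\omega_1$ stages, cover reals generically. Each stage has $\kappa_\xi$ slaloms of type $\xi$. Each of these may accept only names that mention a fixed countable set of the first $\kappa_\xi$ Cohen coordinates, with no restriction on the other coordinates. This gives the upper bounds.

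For the lower bounds, suppose that a condition puts a Cohen real into a slalom whose name does not mention that real. We copy the condition finitely many times, moving that Cohen coordinate. Enough of the copies have a common extension to overfill one level of the slalom.

The ingredients have precedents. Hereditary supports of names and automorphisms of finite support iterations are used in [GKMS]. Iterands restricted by small sets of initial coordinates appear in [M]. Lemma 1 is a linkedness property in the spirit of [OK, BM], and its two cases at level $k$ correspond to those in [GS, 3.33]. No result of these papers is used.

## 2. A pigeonhole lemma

Call $X\subseteq\prod f_\xi$ *$\xi$-narrow* if $|\{x(k):x\in X\}|\le g_\xi(k)$ for all $k$, that is, if one $g_\xi$-slalom covers all its members. A set is $\xi$-narrow if all its finite subsets are.

For positive integers $m$ and $N\ge M$, write

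$$N\to_{\xi,m}M$$

if in every sequence of $N$ many $\xi$-narrow sets, each of size at most $m$, some $M$ terms have $\xi$-narrow union. Only the finitely many levels $k$ with $g_\xi(k)<mN$ matter here. So this is a finite statement, absolute to forcing extensions.

**Lemma 1.** *Fix $\xi\in I$ and $m\ge1$.*

*(a) For each $M$, we have $N\to_{\xi,m}M$ for all large $N$.*

*(b) If $\kappa_\xi<\kappa_\zeta$, then for all large $k$ and all $1\le M\le f_\zeta(k)$,*
$$h_\zeta(k)^{2m}M\to_{\xi,m}M .$$

*Proof.* We may assume that the given sets are nonempty, and list each as an $m$-tuple, allowing repetitions. Suppose $\prod f_\xi$ is coloured with at most $d$ colours. Among $d^mM$ tuples, some $M$ have the same sequence of colours. Their union $U$ has at most $mM$ elements and shows the same colours as any one of them. We choose the colouring so that $U$ is $\xi$-narrow.

(a) Take $k$ with $n_k^-\ge mM$, and colour $x$ by $x{\restriction}k$. At a level $j<k$, the set $U$ takes the same values as one of the given narrow sets. At a level $j\ge k$, we have $|U|\le g_\xi(j)$.

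(b) Let $k$ be so large that $n_k^-\ge 2m$ and the minimum in (1) is at most $1/(2m)$. Put $h=h_\zeta(k)$, and colour $x$ by
$$(x{\restriction}k,\ x(k)\bmod h).$$
There are at most $n_k^-h\le h^2$ colours. Levels $j<k$ are handled as in (a). For $j>k$, we have $|U|\le mf_\zeta(k)\le n_k^-n_k^+<g_\xi(j)$.

At level $k$ there are two cases. If $f_\zeta(k)\le g_\xi(k)/(2m)$, then $|U|\le g_\xi(k)$. Otherwise $f_\xi(k)/h\le g_\xi(k)/(2m)$. The values of $U$ at $k$ lie in at most $m$ residue classes modulo $h$, so their number is at most
$$m\bigl(f_\xi(k)/h+1\bigr)\le g_\xi(k)/2+m\le g_\xi(k).\qquad\blacksquare$$

## 3. The forcing

### Atoms and supports

Let $A_\xi$ be the ordinal interval $[\omega_1,\omega_1+\kappa_\xi)$, and let $A=\bigcup_\xi A_\xi$. Thus $|A_\xi|=\kappa_\xi$, and $\kappa_\zeta\le\kappa_\xi$ implies $A_\zeta\subseteq A_\xi$. Call the members of $A$ *atoms*. We start at $\omega_1$ only so that no atom is a countable set.

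Two atoms are *twins* if they belong to the same sets $A_\xi$. Every atom $\alpha$ has uncountably many twins, for example $\alpha+\delta$ for $\delta<\omega_1$. A *swap* is a transposition of two twins.

Let $H$ be the closure of $A$ under the formation of countable sets. It is reached in $\omega_1$ steps, so $|H|\le|A|^{\aleph_0}$. Each member of $H$ is either an atom or a countable subset of $H$.

Put $\operatorname{supp}(\alpha)=\{\alpha\}$ for an atom $\alpha$. Extend supports and swaps $\pi$ to the other $u\in H$ by recursion:

$$\operatorname{supp}(u)=\bigcup_{v\in u}\operatorname{supp}(v),\qquad \pi u=\{\pi v:v\in u\}.$$

Supports are countable, and $\operatorname{supp}(\pi u)=\pi[\operatorname{supp}(u)]$. If $\pi$ fixes $\operatorname{supp}(u)$ pointwise, then $\pi u=u$. Hereditarily countable sets belong to $H$ and have empty support. Since $|I|\le2^{\aleph_0}$, we may assume that all members of $I$ are hereditarily countable.

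For a forcing $Q\subseteq H$ with weakest condition $\emptyset$, a *countable $Q$-name* is a countable set of pairs $(\check w,q)$ with $w\in\omega\times\omega$ and $q\in Q$. Such a name belongs to $H$. We regard functions and slaloms as subsets of $\omega\times\omega$. If $Q$ is ccc, every name for one of them is equivalent to a countable name.

### Conditions

For each $\xi$, fix a cofinal family $\mathcal C_\xi\subseteq[A_\xi]^{\le\aleph_0}$ of size $\kappa_\xi$. Close it under finite changes within $A_\xi$, so that it is invariant under swaps.

A *label* of *stage* $\eta<\omega_1$ and *type* $\xi$ is a triple $i=(\eta,\xi,C)$ with $C\in\mathcal C_\xi$. There are $\kappa_\xi$ labels of type $\xi$. Each will index a generic $\xi$-narrow set.

For a set $p$, write $p[i]=\{\dot x:(i,\dot x)\in p\}$. Say that $i$ *occurs in* $p$ if $p[i]\ne\emptyset$.

We define an increasing sequence of forcings $P_\eta\subseteq H$, for $\eta\le\omega_1$. Conditions are finite sets, and $q$ extends $p$ if $q\supseteq p$.

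* $P_0$ consists of the finite partial functions from $A\times\omega$ to $\omega$.
* At limit stages, take unions.
* Suppose $P_\eta$ is defined. A *promise of stage $\eta$* is a pair $(i,\dot x)$, where $i=(\eta,\xi,C)$ is a label, $\dot x$ is a countable $P_\eta$-name, $\Vdash_{P_\eta}\dot x\in\prod f_\xi$, and
$$\operatorname{supp}(\dot x)\cap A_\xi\subseteq C. \tag{2}$$
The conditions of $P_{\eta+1}$ are the sets $p\cup s$, where $p\in P_\eta$, $s$ is a finite set of promises of stage $\eta$, and for each label $i=(\eta,\xi,C)$,
$$p\Vdash_{P_\eta}\text{“the values of the names in }s[i]\text{ form a }\xi\text{-narrow set”}. \tag{3}$$

We abbreviate the forced statement in (3) to "$s[i]$ is narrow". Let $P=P_{\omega_1}$. Since $P\subseteq H$, it has the size stated in the Theorem. We need two routine observations.

**Restriction.** For $p\in P$, let $p{\restriction}\eta\in P_\eta$ be obtained by deleting all promises of stage at least $\eta$. If $p{\restriction}\eta\subseteq q\in P_\eta$, then $q\cup p\in P$. Indeed, $q\cup(p{\restriction}\gamma)\in P_\gamma$ by induction on $\gamma\ge\eta$, because (3) passes to stronger conditions. Hence $P_\eta$ is a complete suborder of $P$.

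**Symmetry.** Every swap $\pi$ is an automorphism of every $P_\eta$. This is clear at $0$ and at limits. If it holds for $P_\eta$, then our action of $\pi$ on countable $P_\eta$-names is the usual action of an automorphism on names. So $\pi$ preserves the forcing statements in the definition of $P_{\eta+1}$. It also permutes the labels of each stage and type, and preserves (2). Thus it maps $P_{\eta+1}$ into itself. It is an automorphism because it preserves inclusion and is its own inverse.

## 4. Amalgamation

Given a family of conditions $p_a$, call a label $i$ *contested* if there are $a,b$ such that $p_a[i]$ and $p_b[i]$ are nonempty and different.

**Lemma 2.** *Let $m\ge1$ and $N_0\ge N_1\ge\dots\ge N_m\ge1$ be integers. Let $p_a$, for $a<N_0$, be conditions with at most $m$ elements each, and let $q_0\in P_0$ extend every $p_a{\restriction}0$. Suppose that there are at most $m$ contested labels, and that*
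$$N_l\to_{\xi,m}N_{l+1}$$
*for every $l<m$ and every type $\xi$ of a contested label. Then some condition $q\supseteq q_0$ extends $p_a$ for at least $N_m$ indices $a$.*

*Proof.* List the finitely many labels occurring in the $p_a$ in order of nondecreasing stage, and treat them one at a time. Start with $q=q_0$ and $Y=\{0,\dots,N_0-1\}$. We extend $q$ and shrink $Y$, maintaining the following.

1. If $i$ has been treated and $a\in Y$, then $p_a[i]\subseteq q[i]$.
2. If $i$ is an untreated label on the list, of stage $\eta$, then $q\in P_{\eta+1}$ and $q[i]=\emptyset$.
3. $|Y|=N_l$, where $l$ is the number of contested labels treated so far.

Let $i=(\eta,\xi,C)$ be the next label. For $a\in Y$, the condition $q{\restriction}\eta$ extends $p_a{\restriction}\eta$, so it forces that $p_a[i]$ is narrow. We claim that there are $q'\supseteq q{\restriction}\eta$ in $P_\eta$ and $Y'\subseteq Y$, of the size required by item 3, such that

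$$q'\Vdash_{P_\eta}\ \bigcup_{a\in Y'}p_a[i]\text{ is narrow}.$$

If $i$ is not contested, take $q'=q{\restriction}\eta$ and $Y'=Y$. If $i$ is contested, apply $N_l\to_{\xi,m}N_{l+1}$ in the $P_\eta$-extension, and let $q'$ decide the resulting set $Y'$ of $N_{l+1}$ indices.

Now replace $Y$ by $Y'$, and replace $q$ by

$$q\ \cup\ q'\ \cup\ \Bigl(\{i\}\times\bigcup_{a\in Y'}p_a[i]\Bigr).$$

This belongs to $P_{\eta+1}$, by item 2 and the choice of $q'$. Each new promise has label $i$ or stage less than $\eta$, so item 2 persists. Items 1 and 3 hold by construction.

At the end, $q$ extends $p_a$ for all $a\in Y$, and $|Y|\ge N_m$. $\blacksquare$

## 5. Proof of the Theorem

### The countable chain condition

Take uncountably many conditions. By the $\Delta$-system lemma, we may assume that they all have at most $m$ elements, that their restrictions to $P_0$ are pairwise compatible, and that their sets of occurring labels form a $\Delta$-system. Every contested label lies in the root, which has at most $m$ elements.

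Put $N_m=2$. Use Lemma 1(a) to choose $N_{m-1},\dots,N_0$ in turn, so that $N_l\ge N_{l+1}$ and $N_l\to_{\xi,m}N_{l+1}$ for all types $\xi$ in the root. By Lemma 2, among any $N_0$ of the conditions, two are compatible. So $P$ is ccc.

### The upper bounds

Fix $\xi$, and let $G$ be $P$-generic. For each label $i$ of type $\xi$, put

$$X_i=\{\dot x^G:(i,\dot x)\in\textstyle\bigcup G\}.$$

Any finitely many of these promises lie in one condition of $G$. By (3), $X_i$ is therefore $\xi$-narrow.

Let $\dot x$ be a countable $P$-name for a member of $\prod f_\xi$. Choose $C\in\mathcal C_\xi$ containing $\operatorname{supp}(\dot x)\cap A_\xi$. Given $p\in P$, take $\eta<\omega_1$ such that $p\in P_\eta$ and $\dot x$ is a $P_\eta$-name. Since singletons are narrow,

$$p\cup\{((\eta,\xi,C),\dot x)\}$$

is a condition. By density, the $\kappa_\xi$ sets $X_i$ cover $\prod f_\xi$ in $V[G]$. Hence $\mathfrak c(f_\xi,g_\xi)\le\kappa_\xi$.

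### The lower bounds

Fix $\zeta$. Let $r:A\times\omega\to\omega$ be the generic function added by $P_0$. Let $\dot r_\alpha$ be the canonical name for the function $k\mapsto r(\alpha,k)\bmod f_\zeta(k)$, which lies in $\prod f_\zeta$. Then $\pi\dot r_\alpha=\dot r_{\pi\alpha}$ for every swap $\pi$.

**Claim.** *If $\dot T$ is a countable $P$-name for a $g_\zeta$-slalom and $\alpha\in A_\zeta\setminus\operatorname{supp}(\dot T)$, then $P$ forces that $\dot T$ does not cover $\dot r_\alpha$.*

*Proof.* Suppose $p$ forces that $\dot T$ covers $\dot r_\alpha$. Let $m=|p|+1$. Let $E$ be the set of labels occurring in $p$ whose type $\xi$ satisfies $\kappa_\xi<\kappa_\zeta$.

Choose $k$ so large that $(\alpha,k)\notin\operatorname{dom}(p{\restriction}0)$, that Lemma 1(b) holds at $k$ for all types in $E$, and that

$$(g_\zeta(k)+1)\,h_\zeta(k)^{2m^2}\le f_\zeta(k).$$

The last inequality holds for large $k$ by progressiveness. Put

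$$N_l=(g_\zeta(k)+1)\,h_\zeta(k)^{2m(m-l)}\qquad(l\le m).$$

Then $N_0\le f_\zeta(k)$, and $N_l\to_{\xi,m}N_{l+1}$ for all $l<m$ and all types $\xi$ in $E$.

Choose distinct twins $\beta_a$ of $\alpha$, for $a<N_0$, outside the countable set $\operatorname{supp}(p)\cup\operatorname{supp}(\dot T)\cup\{\alpha\}$. Let $\pi_a$ swap $\alpha$ and $\beta_a$, and put $p_a=\pi_ap$. Since $\pi_a\dot T=\dot T$, symmetry gives

$$p_a\Vdash \dot r_{\beta_a}(k)\in\dot T(k). \tag{4}$$

Note that $\beta_a\notin\operatorname{supp}(p_b)$ for $b\ne a$. The functions $p_a{\restriction}0$ agree away from the atoms $\beta_b$, and none is defined at any $(\beta_b,k)$. So

$$q_0=\bigcup_{a<N_0}\Bigl((p_a{\restriction}0)\cup\{((\beta_a,k),a)\}\Bigr)$$

belongs to $P_0$. It forces $\dot r_{\beta_a}(k)=a$ for every $a<N_0$.

We check that every label contested among the $p_a$ lies in $E$. A label occurring in $p_a$ has the form $\pi_ai$, where $i=(\eta,\xi,C)$ occurs in $p$. Note that $\operatorname{supp}(i)=C\subseteq\operatorname{supp}(p)$. There are three cases.

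* **$\alpha\in C$.** Then $\beta_a\in\operatorname{supp}(\pi_ai)$. So $\pi_ai$ occurs in no $p_b$ with $b\ne a$, and it is not contested.
* **$\alpha\notin C$ and $\kappa_\xi\ge\kappa_\zeta$.** Then $\alpha\in A_\xi\setminus C$. By (2), no name in $p[i]$ has $\alpha$ in its support. So every $\pi_b$ fixes $i$ and each of these names. Hence $p_b[i]=p[i]$ for all $b$, and $\pi_ai=i$ is not contested.
* **$\alpha\notin C$ and $\kappa_\xi<\kappa_\zeta$.** Then $\pi_ai=i\in E$.

Since $|E|\le m$, Lemma 2 gives a condition $q\supseteq q_0$ that extends $p_a$ for at least $N_m=g_\zeta(k)+1$ indices $a$. By (4), $q$ forces all these indices into $\dot T(k)$. This contradicts $\Vdash|\dot T(k)|\le g_\zeta(k)$. $\blacksquare$

By the Claim and the ccc, every $g_\zeta$-slalom in $V[G]$ covers $\dot r_\alpha^G$ for only countably many $\alpha\in A_\zeta$. Since $|A_\zeta|=\kappa_\zeta$ is still an uncountable cardinal, $\mathfrak c(f_\zeta,g_\zeta)\ge\kappa_\zeta$. This proves the Theorem. $\blacksquare$

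## 6. Continuum many values

Kellner [K] proved the following under CH, with a proper cardinal-preserving forcing in place of a ccc one.

**Corollary.** *Let $\mu=\mu^{\aleph_0}$ and $\kappa_\epsilon=\kappa_\epsilon^{\aleph_0}\le\mu$, for $\epsilon<\mu$, be infinite cardinals. In some ccc extension, $2^{\aleph_0}=\mu$ and there are pairs $(f_\epsilon,g_\epsilon)$ with $\mathfrak c(f_\epsilon,g_\epsilon)=\kappa_\epsilon$ for all $\epsilon<\mu$.*

*Proof.* We use a variant of [GS, Example 3.3]. Put
$$b_k=k+2,\qquad n_0^-=2,\qquad n_k^+=(n_k^-)^{b_k^{\,2^{k+1}}},\qquad n_{k+1}^-=n_k^-n_k^++1.$$
For $z\in2^\omega$, let $e_z(k)=\sum_{j<k}z(j)2^j$, and put
$$g_z(k)=h_z(k)=(n_k^-)^{b_k^{\,2e_z(k)}},\qquad f_z(k)=g_z(k)^{b_k}.$$
These triples are progressive, the ratio of logarithms being $k+1$. If $y\ne z$, then $e_y(k)\neq e_z(k)$ for all large $k$, and for such $k$,
$$\min\bigl(f_z(k)/g_y(k),\ f_y(k)/h_z(k)\bigr)\le1/n_k^-.$$
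So (1) holds for any two distinct indices.

Add $\mu$ Cohen reals. Then $2^{\aleph_0}=\mu$. By the ccc, the ground model's countable subsets of $\kappa_\epsilon$ are cofinal among the new ones, so $\operatorname{cf}([\kappa_\epsilon]^{\le\aleph_0},\subseteq)=\kappa_\epsilon$ still holds. Apply the Theorem in this extension to $\mu$ distinct triples as above. The resulting forcing is ccc and has size at most $\mu$, so it keeps $2^{\aleph_0}=\mu$. $\blacksquare$

For example, start from GCH and take $\mu=\aleph_\mu$ of uncountable cofinality. The $\kappa_\epsilon$ can then be distinct successor cardinals, which gives continuum many different values.
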